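\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\cl}{cl}
\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\renewcommand{\phi}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\dv}{\dashv}
\newcommand{\ct}{\pitchfork}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
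\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sY}{{\sf Y}}
\newcommand{\PA}{\sP\bbA}
\newcommand{\PB}{\sP\bbB}
\newcommand{\Fix}{{\sf Fix}}
\newcommand{\op}{{\rm op}}
\newcommand{\dd}{\delta^{\dag}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Optimal representations of fixed points of adjoint functors\\ enriched in a quantaloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representation theorem of Lai and Shen for fixed points of adjoint functors enriched in a quantaloid is extended to arbitrary adjunctions. All completeness hypotheses are removed, and density is required only relative to the fixed points. The least size of the representing data is then computed for every finite complete category of fixed points; over an integral quantale it is the chromatic number of an explicit graph. As an application we study the question, left open by Lai and Shen, of the smallest codense subcategory of a presheaf category, which measures the cost of expressing concept lattices of rough set theory in formal concept analysis. We classify the minimal uniform solutions over every quantaloid and find the exact optimum over every finite integral quantale. Over any non-trivial integral quantale, the optimum for a set of $n$ elements is either $n$ or at least $2n$. The functions of $n$ that arise from finite integral quantales are characterized, and include the $n$-fold chromatic numbers of all finite graphs.
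\end{abstract}
\end{frontmatter}

\section{Introduction}

The purpose of this paper is to bring the representation theorem of Lai and Shen \cite[Theorem 5.1]{Lai2017}, for fixed points of adjoint functors enriched in a small quantaloid $\CQ$, into an optimal form. We remove its completeness hypotheses and determine how small the representing data can be. Both questions can be seen already for posets, that is, for $\CQ={\bf 2}$.

Let $s\dv t:D\lra C$ be a Galois connection. If $C$, $D$ and $X$ are complete lattices, then \cite[Theorem 1.2]{Lai2017} recognizes $X$ as the lattice $\Fix(ts)$ of fixed points from $\bv$-dense maps $k:A\lra C$, $f:A\lra X$ and $\bw$-dense maps $h:B\lra D$, $g:B\lra X$ with
\begin{equation}\label{eq:poset}
sk(a)\leq h(b)\iff f(a)\leq g(b).
\end{equation}
Without completeness these data say too little, as they cannot distinguish the rationals from the reals. They also ask too much, since $k$ and $h$ must generate all of $C$ and $D$, however few fixed points there are. Our first result deals with both points.

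\begin{thm}\label{thm:poset}
Let $s\dv t:D\lra C$ be a Galois connection between posets, and let $k:A\lra C$, $h:B\lra D$ be maps such that $tsk$ is $\bv$-dense and $th$ is $\bw$-dense in $\Fix(ts)$. A poset $X$ is isomorphic to $\Fix(ts)$ if, and only if, there are a $\bv$-dense $f:A\lra X$ and a $\bw$-dense $g:B\lra X$ which satisfy \eqref{eq:poset} and for which the joins
$$\bv\{f(a)\mid sk(a)\leq d\}\quad\text{and}\quad\bv\{sk(a)\mid f(a)\leq x\}$$
exist for all $d\in D$ and $x\in X$.
\end{thm}

When $\Fix(ts)$ is a finite lattice, the smallest $A$ and $B$ are its sets of join- and meet-irreducible elements. This is the standard context of formal concept analysis (FCA) \cite{Ganter1999}. Over other quantaloids one object may produce several irreducibles through its tensors, and finding the smallest data becomes a covering problem.

Write $\delta(\bbX)$ and $\dd(\bbX)$ for the least cardinalities of a dense and of a codense $\CQ$-subcategory of $\bbX$. Sections \ref{sec:rep} and \ref{sec:size} contain our main results.
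\begin{itemize}
\item {\bf Theorems \ref{thm:rep} and \ref{thm:least}}: Let $S\dv T:\bbD\lra\bbC$ be any adjunction, and let $K:\bbA\lra\bbC$, $H:\bbB\lra\bbD$ be such that $TSK$ is dense and $TH$ is codense in $\Fix(TS)$. A $\CQ$-category $\bbX$ is equivalent to $\Fix(TS)$ if, and only if, there are a dense $F:\bbA\lra\bbX$ and a codense $G:\bbB\lra\bbX$ such that $\bbD(SK-,H-)=\bbX(F-,G-)$ and both $\Lan_{SK}F$ and $\Lan_F SK$ exist. The least possible sizes of $\bbA$ and $\bbB$ are $\delta(\Fix(TS))$ and $\dd(\Fix(TS))$.
\item {\bf Theorem \ref{thm:cover} and Corollary \ref{cor:graph}}: For a finite complete $\bbX$ over any quantaloid, $\delta(\bbX)$ is the least number of independent sets needed to cover the extremal objects of $\bbX$. Over an integral quantale it is the chromatic number of a graph on these objects. Theorem \ref{thm:graded} extends the colouring description to all complete $\bbX$ with $\delta(\bbX)$ finite, over any integral quantale.
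\end{itemize}
$$\xymatrix@R=1.3em{
&\bbC\ar@<4pt>[rr]^{S}\ar@{}[rr]|{\bot}&&\bbD\ar@<4pt>[ll]^{T}\\
\bbA\ar[ur]^{K}\ar[drr]_{F}&&&&\bbB\ar[ul]_{H}\ar[dll]^{G}\\
&&\bbX}$$

Section \ref{sec:Kan} applies these theorems to rough set theory (RST). The RST concept lattice $\sK\phi$ of a $\CQ$-distributor $\phi:\bbA\oto\bbB$ is expressed in \cite[Theorem 6.14]{Lai2017} as an FCA concept lattice. The price is that $\bbA$ is replaced by a codense $\CQ$-subcategory $\overline{\bbA}$ of the presheaf category $\PA$, built from all arrows of $\CQ$. For residuated lattices, a reduction of this kind is due to B\v{e}lohl\'avek and Kone\v{c}n\'y \cite{BK2012}. The problem of finding a smallest replacement is raised and left open in \cite[Remark 6.16]{Lai2017}. We classify the minimal uniform replacements over every quantaloid (Theorem \ref{thm:uniform}), and we compute the optimum $\dd(\PA)$ for every $\bbA$ over every finite integral quantale (Theorem \ref{thm:PA}).

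Let $\rho_{\CQ}(n)$ be this optimum for a set of $n$ elements. It is known that a replacement of the same size need not exist when double negation fails \cite{Lai2009}, \cite[Proposition 6.10]{Lai2017}. Over any integral quantale we prove the sharp bound $\rho_{\CQ}(n)\geq 2n$ in that case (Theorem \ref{thm:gap}). One might expect $\rho_{\CQ}(n)=n\rho_{\CQ}(1)$ in general. This is true for chains and finite Heyting algebras, but Theorem \ref{thm:class}, which characterizes the functions $\rho_{\CQ}$ of finite integral quantales, shows that it can fail by an arbitrarily large factor.

Several earlier results are close to ours. The complete case of Lemma \ref{lem:real} is due to Shen and Zhang \cite{Shen2013}. The rest of that lemma adapts familiar properties of MacNeille and reflexive completions \cite{Avery2021,Banaschewski1967,Kurz2026}. Tang \cite{Tang2026} has recently obtained representation theorems for single fibres of fixed-point categories, again in the complete setting. For Isbell adjunctions, our condition on $K$ and $H$ is closely related to the reduction of distributors in \cite{Shen2016}. For semimodules, the analogue of $\delta$ is called the weak dimension \cite{Akian2009}. Finally, B\v{e}lohl\'avek and Kone\v{c}n\'y \cite{BK2016} showed that bases of a closure system over a residuated lattice may have different sizes, though not over a chain, and described the largest size. Our use of irreducible objects is in the spirit of their analysis, but concerns the smallest size.

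\section{Quantaloid-enriched categories}

We use the notation of \cite{Lai2017}. The facts recalled in this section can be found there and in \cite{Shen2013,Stubbe2005,Stubbe2006}. Throughout, $\CQ$ is a small quantaloid with set of arrows $\CQ_1$, and its implications are determined by
$$v\circ u\leq w\iff v\leq w\lda u\iff u\leq v\rda w.$$
A \emph{quantale} is a quantaloid with one object. It is \emph{integral} if its unit $1$ is the top element, and \emph{non-trivial} if its bottom $0$ differs from $1$. Commutativity is not assumed.

A $\CQ$-category $\bbX$ has hom-arrows $\bbX(x,y):|x|\lra|y|$, where $|x|$ is the type of $x$, and $\#\bbX$ is its number of objects. Subcategories are full and are identified with their sets of objects. A presheaf on $\bbA$ is a $\CQ$-distributor $\mu:\bbA\oto\{q\}$. Presheaves form the $\CQ$-category $\PA$ with $\PA(\mu,\mu')=\mu'\lda\mu$, and $\sY:\bbA\lra\PA$ is the Yoneda embedding. Weighted colimits, weighted limits and left Kan extensions are given, when they exist, by
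$$\bbX(\colim_{\mu}F,y)=\bbX(F-,y)\lda\mu,\quad \bbX(y,{\lim}_{\lambda}G)=\lambda\rda\bbX(y,G-),\quad(\Lan_K F)c=\colim_{\bbC(K-,c)}F.$$

A $\CQ$-functor $F:\bbA\lra\bbX$ is \emph{dense} if every object of $\bbX$ is a weighted colimit of $F$, and \emph{codense} functors are defined dually.

\begin{prop}\label{prop:dense} (See \cite[Proposition 4.12]{Lai2017}.)
$F:\bbA\lra\bbX$ is dense, respectively $G:\bbB\lra\bbX$ is codense, if, and only if, for all $x,y$,
$$\bbX(x,y)=\bbX(F-,y)\lda\bbX(F-,x),\quad\text{respectively}\quad\bbX(x,y)=\bbX(y,G-)\rda\bbX(x,G-).$$
\end{prop}

Thus both properties depend only on the image, and persist when the image is enlarged. Also $\dd(\bbX)=\delta(\bbX^{\op})$, where $\bbX^{\op}$ is a $\CQ^{\op}$-category, so every result on $\delta$ has a counterpart for $\dd$.

Let $\bbX$ be separated and complete. The objects of each type form a complete lattice, and there are tensors $u\otimes x$ and cotensors $u\ct y$ with
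$$u\otimes x\leq y\iff u\leq\bbX(x,y)\iff x\leq u\ct y.$$
Tensors are unital, preserve joins in each variable, and satisfy $v\otimes(u\otimes x)=(v\circ u)\otimes x$. Over a quantale, every such action on a complete lattice comes from a unique separated complete $\CQ$-category. A set $D$ of objects is dense if, and only if, every object is a join of tensors of members of $D$; in that case $x=\bv_{g\in D}\bbX(g,x)\otimes g$ for all $x$. Codensity is described dually by meets of cotensors. In $\PA$, meets and cotensors $v\ct\mu=v\rda\mu$ are computed pointwise.

For $\phi:\bbA\oto\bbB$ and $\mu\in\PA$, put $\cl\mu=(\phi\lda\mu)\rda\phi$. The \emph{closed} presheaves, those with $\cl\mu=\mu$, form the separated complete $\CQ$-category $\sM\phi$, and $\PA(\cl\mu,\nu)=\PA(\mu,\nu)$ for closed $\nu$. For the identity distributor on $\bbX$ one obtains the \emph{MacNeille completion} $\sM\bbX$.

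A \emph{realization} of $\phi$ in $\bbX$ is a pair of a dense $F:\bbA\lra\bbX$ and a codense $G:\bbB\lra\bbX$ with $\bbX(F-,G-)=\phi$.

\begin{prop}\label{prop:canonical} (See \cite{Shen2013} and the proof of \cite[Theorem 6.5]{Lai2017}.)
The functors $a\mapsto\cl\bbA(-,a)$ and $b\mapsto\phi(-,b)$ form a realization of $\phi$ in $\sM\phi$.
\end{prop}

\section{Representation of fixed points without completeness}\label{sec:rep}

\begin{lem}\label{lem:real}
Let $(F,G)$ be a realization of $\phi:\bbA\oto\bbB$ in $\bbX$, and put $Ex=\bbX(F-,x)$.
\begin{enumerate}[\rm (1)]
\item $E:\bbX\lra\sM\phi$ is fully faithful, and $(EF,EG)$ is the realization of Proposition \ref{prop:canonical}.
\item An object $x$ is a colimit of $F$ weighted by $\mu\in\PA$ if, and only if, $Ex=\cl\mu$.
\item $E$ is an equivalence if, and only if, $\bbX$ is complete. In every case $\sM\bbX\cong\sM\phi$.
\end{enumerate}
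\end{lem}

\begin{proof}
By Proposition \ref{prop:dense}, $E:\bbX\lra\PA$ is fully faithful, $\bbX(x,G-)=\phi\lda Ex$ and $Ex=\bbX(x,G-)\rda\phi$. So $Ex$ is closed. If $Ex=\cl\mu$, then
$$\bbX(x,y)=\PA(\cl\mu,Ey)=\PA(\mu,Ey)=\bbX(F-,y)\lda\mu$$
for all $y$, so $x$ is the colimit. Conversely, if $x$ is the colimit, then $\bbX(x,G-)=\phi\lda\mu$, whence $Ex=\cl\mu$. This proves (2). As $Fa$ is the colimit of $F$ weighted by $\bbA(-,a)$, and $EGb=\phi(-,b)$, (1) follows.

If $\bbX$ is complete, then $E$ is surjective by (2), hence an equivalence. The converse holds because $\sM\phi$ is complete. In general $E$ is dense and codense by (1), so $(E,E)$ realizes the identity distributor of $\bbX$ in the complete category $\sM\phi$. By the case just proved, the separated categories $\sM\phi$ and $\sM\bbX$ are equivalent, hence isomorphic.
\end{proof}

Fix an arbitrary adjunction $S\dv T:\bbD\lra\bbC$. Let $\bbZ=\Fix(TS)$ be the $\CQ$-subcategory of all $c$ with $TSc\cong c$. Since $TST\cong T$ and $STS\cong S$, the functors $TS$ and $T$ restrict to essentially surjective functors $L:\bbC\lra\bbZ$ and $R:\bbD\lra\bbZ$, and
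\begin{equation}\label{eq:LR}
\bbD(Sc,d)=\bbZ(Lc,Rd),\qquad\bbD(Sz,d)=\bbZ(z,Rd)\quad(z\in\bbZ).
\end{equation}
We call $K:\bbA\lra\bbC$, $H:\bbB\lra\bbD$ a \emph{test pair} if $LK$ is dense and $RH$ is codense.

\begin{lem}\label{lem:test}
If $K$ is dense and $H$ is codense, then $(K,H)$ is a test pair.
\end{lem}

\begin{proof}
For $z,z'\in\bbZ$ we have $\bbC(K-,z)=\bbZ(LK-,z)$, $\bbD(Sz,H-)=\bbZ(z,RH-)$ and $\bbC(z,z')=\bbZ(z,z')=\bbD(Sz,Sz')$. Now apply Proposition \ref{prop:dense}.
\end{proof}

\begin{thm}\label{thm:rep}
Let $(K,H)$ be a test pair for an adjunction $S\dv T:\bbD\lra\bbC$, let $\phi=\bbD(SK-,H-)$, and let $\bbX$ be any $\CQ$-category.
\begin{enumerate}[\rm (1)]
\item $\bbX\simeq\Fix(TS)$ if, and only if, $\phi$ has a realization $(F,G)$ in $\bbX$ for which $\Lan_{SK}F:\bbD\lra\bbX$ and $\Lan_F SK:\bbX\lra\bbD$ exist. The equivalence can then be chosen to carry $F$ to $TSK$ and $G$ to $TH$, up to isomorphism.
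\item If $\phi$ has a realization in $\bbX$, then $\sM\bbX\cong\sM\Fix(TS)$. A complete $\bbX$ carries a realization of $\phi$ if, and only if, $\bbX\simeq\sM\Fix(TS)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:LR}, $(LK,RH)$ realizes $\phi$ in $\bbZ$. Thus $\sM\bbZ\cong\sM\phi$, and (2) follows from Lemma \ref{lem:real}(3) and Proposition \ref{prop:canonical}.

For (1), let $E_0:\bbZ\lra\sM\phi$ be the embedding given by $(LK,RH)$, and $E:\bbX\lra\sM\phi$ that given by an arbitrary realization $(F,G)$. We show that the two Kan extensions express the two inclusions between their images.

First, $\bbD(SK-,d)=E_0Rd$ is closed. By Lemma \ref{lem:real}(2), the colimit of $F$ with this weight exists exactly when $E_0Rd$ lies in the image of $E$. As $R$ is essentially surjective, $\Lan_{SK}F$ exists if, and only if, the image of $E_0$ is contained in that of $E$.

Second, we claim that for closed $\mu$, the colimit $\colim_{\mu}SK$ exists in $\bbD$ if, and only if, $\mu$ lies in the image of $E_0$. If $\mu=E_0z$, then $z\cong\colim_{\mu}LK$, and \eqref{eq:LR} gives
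$$\bbD(Sz,d')=\bbZ(z,Rd')=\bbZ(LK-,Rd')\lda\mu=\bbD(SK-,d')\lda\mu.$$
So $Sz$ is the required colimit. Conversely, suppose $d=\colim_{\mu}SK$. Then $\bbD(d,d')=\bbZ(LK-,Rd')\lda\mu$ for all $d'$. Since $RSTd\cong Rd$, we obtain $\bbD(d,STd)=\bbD(d,d)$, hence $d\cong STd$. Therefore
$$\bbZ(Rd,Rd')=\bbD(d,d')=\bbZ(LK-,Rd')\lda\mu$$
for all $d'$. Thus $Rd\cong\colim_{\mu}LK$, and $\mu=E_0Rd$ by Lemma \ref{lem:real}(2). Taking $\mu=Ex$ in the claim, we see that $\Lan_F SK$ exists if, and only if, the image of $E$ is contained in that of $E_0$.

{\bf Necessity.} We may assume $\bbX=\bbZ$. For $(F,G)=(LK,RH)$ the two images coincide, so both extensions exist.

{\bf Sufficiency.} The fully faithful functors $E$ and $E_0$ have the same image, so there is an equivalence $\Phi:\bbX\lra\bbZ$ with $E_0\Phi=E$. By Lemma \ref{lem:real}(1), $\Phi F\cong LK$ and $\Phi G\cong RH$.
\end{proof}

Theorem \ref{thm:poset} is the case $\CQ={\bf 2}$ of (1). Part (2) gives the exact range of validity of the criterion in \cite{Lai2017}.

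\begin{cor}\label{cor:complete}
In Theorem \ref{thm:rep}, the following statements are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Fix(TS)$ is complete.
\item A complete $\bbX$ is equivalent to $\Fix(TS)$ if, and only if, $\phi$ has a realization in $\bbX$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:rep}(2), (ii) says that $\Fix(TS)\simeq\sM\Fix(TS)$, which is equivalent to (i).
\end{proof}

Condition (i) holds as soon as one of $\bbC$, $\bbD$ is complete \cite[Proposition 4.5]{Lai2017}. With Lemma \ref{lem:test}, this recovers \cite[Theorem 5.1]{Lai2017}.

\begin{exmp}
Neither Kan extension can be omitted from Theorem \ref{thm:rep}(1). Take $\CQ={\bf 2}$, let $S$ and $T$ be identities, let $\bbA=\bbB$ be the chain of rationals, and let $F,G,K,H$ be inclusions. If $\bbC=\bbD$ is the chain of rationals and $\bbX$ that of reals, then only $\Lan_{SK}F$ exists. With the two chains interchanged, only $\Lan_F SK$ exists.
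\end{exmp}

The hypotheses of \cite[Theorem 5.1]{Lai2017} force $\#\bbA\geq\delta(\bbC)$ and $\#\bbB\geq\dd(\bbD)$. Test pairs attain the least sizes that any criterion of this form allows.

\begin{thm}\label{thm:least}
Let $K:\bbA\lra\bbC$ and $H:\bbB\lra\bbD$ be any $\CQ$-functors such that $\phi=\bbD(SK-,H-)$ has a realization in $\bbZ=\Fix(TS)$.
\begin{enumerate}[\rm (1)]
\item $\#\bbA\geq\delta(\bbZ)$ and $\#\bbB\geq\dd(\bbZ)$. Some test pair attains both bounds.
\item If $\bbZ$ is complete and has finitely many isomorphism classes, then $(K,H)$ is a test pair.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The images of a realization are dense and codense, which gives the bounds. Conversely, choose a smallest dense $\bbA\subseteq\bbZ$ and a smallest codense $\bbB\subseteq\bbZ$. Let $K$ be the inclusion and $H$ the restriction of $S$. Then $LK$ and $RH$ are isomorphic to the inclusions into $\bbZ$.

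(2) By Lemma \ref{lem:real}(3), $\#\sM\phi$ is the number of isomorphism classes of $\bbZ$. For $\mu\in\sM\phi$, \eqref{eq:LR} gives
$$\bbZ(\colim_{\mu}LK,RH-)=\phi\lda\mu\quad\text{and}\quad\bbZ(LK-,{\lim}_{\phi\lda\mu}RH)=\mu.$$
Each right-hand side determines $\mu$. So $\mu\mapsto\colim_{\mu}LK$ and $\mu\mapsto\lim_{\phi\lda\mu}RH$ are injective on isomorphism classes, hence essentially surjective. This says that $LK$ is dense and $RH$ is codense.
\end{proof}

\section{The least size of a representation}\label{sec:size}

We now compute the numbers in Theorem \ref{thm:least}. Throughout this section $\bbX$ is separated and complete.

\subsection{Finite categories}

Let $\bbX$ be finite. An object is \emph{irreducible} if it is not a join of strictly smaller objects; in particular, bottom objects are not irreducible. Write $x\preceq y$ if $x=u\otimes y$ for some arrow $u$. This is a preorder. The irreducibles that are $\preceq$-maximal among irreducibles are called \emph{extremal}, and they fall into \emph{classes} under mutual $\preceq$. A set $I$ of extremal objects of one type is \emph{independent} if
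$$\Big(\bw_{k\in I}\bbX(k,j)\Big)\otimes j=j\quad\text{for all}\ j\in I.$$

\begin{thm}\label{thm:cover}
For a finite $\bbX$ over any quantaloid, $\delta(\bbX)$ is the least number of independent sets whose union meets every class of extremal objects.
\end{thm}

\begin{proof}
Every object is a join of irreducibles, and every irreducible is a tensor of an extremal object. Hence a set $D$ is dense if, and only if, for each extremal $j$ there is $g\in D$ with $j\preceq g$.

Let $I$ be independent, $g=\bv I$ and $j\in I$. Since $\bbX(g,j)=\bw_{k\in I}\bbX(k,j)$,
$$j=\bbX(g,j)\otimes j\leq\bbX(g,j)\otimes g\leq j,$$
so $j\preceq g$. Therefore the joins of independent sets that together meet all classes form a dense set.

Conversely, for an object $g$ let $I_g$ consist of the extremal $k\leq g$ for which some arrow $t$ satisfies $t\otimes k=t\otimes g=k$. For such $k$ and $t$ we have
$$t\leq\bbX(g,k)\leq\bw_{k'\in I_g}\bbX(k',k)\leq\bbX(k,k).$$
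Tensoring with $k$ shows that $I_g$ is independent.

It remains to see that $I_g$ meets the class of every extremal $j\preceq g$. Write $j=u\otimes g$. Since $g$ is a join of irreducibles and $j$ is irreducible, $j=u\otimes k$ for an irreducible $k\leq g$. By extremality $k$ is in the class of $j$, say $k=v\otimes j$. Then $t=v\circ u$ shows that $k\in I_g$. So for dense $D$, the sets $I_g$ with $g\in D$ meet all classes.
\end{proof}

Over an integral quantale, let $\Gamma(\bbX)$ be the graph on the extremal objects in which distinct $j,k$ are adjacent when
\begin{equation}\label{eq:adj}
\bbX(k,j)\otimes j\neq j\quad\text{or}\quad\bbX(j,k)\otimes k\neq k.
\end{equation}

\begin{cor}\label{cor:graph}
For a finite $\bbX$ over an integral quantale, $\delta(\bbX)$ is the chromatic number $\chi(\Gamma(\bbX))$.
\end{cor}

\begin{proof}
By integrality $x\preceq y$ implies $x\leq y$, so the classes are singletons. The set $\{u\mid u\otimes j=j\}$ is upward closed and closed under composition. As $u\circ v\leq u\wedge v$, it is closed under finite meets. Hence a set of extremal objects is independent exactly when it contains no edge.
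\end{proof}

For $\CQ={\bf 2}$ this is the complete graph on the join-irreducibles, and we recover the standard context.

\begin{rem}
If $\CQ_1$ is finite and $\bbX$ is infinite, then $\delta(\bbX)$ is the least cardinality of a $\bv$-dense set of objects. Indeed, $\bv$-dense sets are dense. Conversely, a dense set $D$ must be infinite, and its tensors form a $\bv$-dense set of cardinality $\#D$. So over a finite quantaloid, the infinite case reduces to the underlying lattices.
\end{rem}

\subsection{Finitely generated categories over an integral quantale}

A finite context with values in $[0,1]$ usually has an infinite concept lattice, which may have no irreducibles. Colourings survive in a graded form. Let $\CQ$ be an integral quantale, let $g_1,\dots,g_N$ be dense in $\bbX$, and put $d_{ik}=\bbX(g_k,g_i)$. An \emph{$m$-colouring} is an $N\times m$ matrix $(c_{kl})$ over $\CQ$ such that
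$$\text{(C1)}\quad c_{il}\circ c_{kl}\leq d_{ik}\ \text{ for all }i,k,l,\qquad\qquad\text{(C2)}\quad g_i=\bv_{k,l}(d_{ik}\circ c_{kl})\otimes g_k\ \text{ for all }i.$$
One reads $c_{kl}$ as the degree to which $g_k$ has colour $l$. Then (C1) says that objects of one colour are compatible, and (C2) that the coloured parts still generate.

\begin{thm}\label{thm:graded}
$\delta(\bbX)$ is the least $m$ for which there is an $m$-colouring.
\end{thm}

\begin{proof}
Let $h_1,\dots,h_m$ be dense. Put $a_{kl}=\bbX(h_l,g_k)$, $b_{lk}=\bbX(g_k,h_l)$ and $c_{kl}=a_{kl}\circ b_{lk}$. By integrality $c_{il}\circ c_{kl}\leq a_{il}\circ b_{lk}\leq d_{ik}$, which is (C1). Density of both families gives $g_i=\bv_{l,k}(a_{il}\circ b_{lk})\otimes g_k$. Iterating, $g_i$ is the join of the terms
$$(a_{k_0l_1}\circ b_{l_1k_1}\circ\cdots\circ a_{k_{N-1}l_N}\circ b_{l_Nk_N})\otimes g_{k_N}\qquad(k_0=i).$$
In each term $k_s=k_t=k$ for some $s<t$; put $l=l_{s+1}$. The factors before $a_{k_sl}$ compose to at most $d_{ik}$. Those after it, up to $b_{l_tk_t}$, compose to at most $b_{lk}$. The remaining factors carry $g_{k_N}$ below $g_k$. So the term is at most $(d_{ik}\circ c_{kl})\otimes g_k\leq g_i$, which proves (C2).

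Conversely, given an $m$-colouring, put $h_l=\bv_k c_{kl}\otimes g_k$. By (C1),
$$(c_{kl}\circ c_{kl})\otimes g_k\leq c_{kl}\otimes h_l\leq g_k.$$
Expand $g_i$ by applying (C2) $Nm+1$ times. In each resulting term some pair $(k,l)$ occurs twice. Delete the factors between the two occurrences, which can only increase the term, and estimate the outer parts as above. The term is then seen to be at most
$$(d_{ik}\circ c_{kl}\circ c_{kl})\otimes g_k\leq(d_{ik}\circ c_{kl})\otimes h_l\leq g_i.$$
Thus each $g_i$ is a join of tensors of the $h_l$, and the $h_l$ are dense.
\end{proof}

\subsection{Powers}

Over a quantale, $\bbX^n$ denotes the category of $n$-tuples, with pointwise joins and tensors. Here and below $n$ is a positive integer. The next result needs no finiteness assumption on $\CQ$ or $\bbX$.

\begin{thm}\label{thm:power}
Let $\CQ$ be an integral quantale and $\#\bbX>1$. If $\{\top\}$ is dense in $\bbX$, then $\delta(\bbX^n)=n$. Otherwise $\delta(\bbX^n)\geq 2n$.
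\end{thm}

\begin{proof}
Let $D$ be dense in $\bbX^n$. A \emph{path from $x\in\bbX$} consists of $a_1,\dots,a_n\in\CQ$ and $h_1,\dots,h_n\in D$ such that
$$a_1\otimes h_1(1)\leq x,\qquad a_i\otimes h_i(i)\leq h_{i-1}(i-1)\quad(i>1),\qquad a_i\otimes h_i(i')=\bot\quad(i'\neq i).$$
Its \emph{weight} is $s=a_1\circ\cdots\circ a_n$, and its \emph{value} is $s\otimes h_n(n)$. Apply density successively, for $i=1,\dots,n$, to tuples that are $\bot$ outside coordinate $i$. This shows that $x$ is the join of the values of the paths from $x$. By integrality,
\begin{equation}\label{eq:path}
(a_p\circ\cdots\circ a_n)\otimes h_n(n)\leq h_i(i)\quad\text{whenever}\ p\leq i+1.
\end{equation}
If $h_i=h_{i'}$ with $i<i'$, then \eqref{eq:path} bounds the value by $(a_1\circ\cdots\circ a_i)\otimes h_i(i')=\bot$. So a path of value different from $\bot$ uses $n$ distinct members of $D$. Taking $x=\top$ gives $\#D\geq n$. If $\{\top\}$ is dense, this bound is attained by the $n$ tuples with one entry $\top$ and all others $\bot$.

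Otherwise, choose $x\neq\bbX(\top,x)\otimes\top$ and a path $(a_i,h_i)$ from $x$ whose value is not below $\bbX(\top,x)\otimes\top$. Its weight $s$ satisfies $s\otimes\top\nleq x$, for otherwise $s\leq\bbX(\top,x)$. Hence there is a path $(a'_i,h'_i)$ from $\top$ whose value $y$ satisfies $s\otimes y\nleq x$. Both values differ from $\bot$, so each path uses $n$ distinct members of $D$.

Suppose that $h_i=h'_{i'}$. Then $y\leq h_i(i')$ by \eqref{eq:path}, and so
$$s\otimes y\leq(a_1\circ\cdots\circ a_i)\otimes h_i(i').$$
The right-hand side is $\bot$ if $i'\neq i$, and is below $x$ if $i'=i$. This contradiction shows that $\#D\geq 2n$.
\end{proof}

\section{Fixed points of Kan adjunctions}\label{sec:Kan}

For $\phi:\bbA\oto\bbB$, the \emph{Kan adjunction} $\phi^*\dv\phi_*:\PA\lra\PB$ is given by $\phi^*\lambda=\lambda\circ\phi$ and $\phi_*\mu=\mu\lda\phi$. Its fixed points form the complete category $\sK\phi=\Fix(\phi_*\phi^*)$. The cost of writing these categories in the form $\sM\psi$ is exactly $\dd(\PA)$.

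\begin{prop}\label{prop:cost}
If $H:\bbA'\lra\PA$ is codense, then $\sK\phi=\sM\psi$ for every $\phi:\bbA\oto\bbB$, where $\psi:\bbB\oto\bbA'$ is given by $\psi(b,a')=\PA(\phi(-,b),Ha')$. Conversely, if $\phi$ is the identity distributor of $\bbA$ and $\sK\phi\cong\sM\psi$ for any $\psi:\bbB'\oto\bbA'$, then $\#\bbA'\geq\dd(\PA)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:test}, $(\sY,H)$ is a test pair for $\phi^*\dv\phi_*$, and its distributor is $\psi$. The associated embedding $E_0:\sK\phi\lra\sM\psi$ sends $\lambda$ to $\PB(\sY-,\lambda)=\lambda$, and is surjective by Lemma \ref{lem:real}(3). For the converse, $\sK\phi=\PA$, and Proposition \ref{prop:canonical} provides a codense functor $\bbA'\lra\PA$.
\end{proof}

\subsection{Uniform codense subcategories}

For an object $a$ of $\bbA$ and an arrow $u$ with domain $|a|$, let $N(a,u)=u\lda\bbA(a,-)\in\PA$. These presheaves form the category $\overline{\bbA}$ of \cite{Lai2017}. The map $N(a,-)$ preserves meets, and residuation gives
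\begin{equation}\label{eq:N}
\begin{gathered}
\PA(\mu,N(a,u))=u\lda\mu(a),\qquad\mu=\bw_a N(a,\mu(a)),\\
v\rda N(a,u)=N(a,v\rda u),\qquad N(a,u)\lda F_{\natural}=N(Fa,u),
\end{gathered}
\end{equation}
where $F_{\natural}=\bbA'(F-,-)$ is the graph of a functor $F:\bbA\lra\bbA'$.

A \emph{uniform family} assigns to each $\bbA$ a codense subcategory $\Omega(\bbA)\subseteq\PA$, so that $-\lda F_{\natural}$ maps $\Omega(\bbA)$ into $\Omega(\bbA')$ for every $F:\bbA\lra\bbA'$. This is the property of $\overline{\bbA}$ behind the functoriality in \cite[Proposition 6.19]{Lai2017}. Call $W\subseteq\CQ_1$ a \emph{dualizing set} if
$$u=\bw\{(w\lda u)\rda w\mid w\in W,\ \dom w=\dom u\}\quad\text{for all}\ u\in\CQ_1.$$
Equivalently, for each $p$, the members of $W$ with domain $p$ are codense in $\sP\{p\}$. Put
$$\bbA_W=\{N(a,w)\mid a\in\bbA,\ w\in W,\ \dom w=|a|\}.$$

\begin{thm}\label{thm:uniform}
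Over any quantaloid, $\bbA\mapsto\bbA_W$ is a uniform family for each dualizing set $W$, and every uniform family contains one of this form. Hence the minimal uniform families correspond bijectively to the minimal dualizing sets.
\end{thm}

\begin{proof}
Each $\mu(a)$ is a meet of cotensors of members of $W$. By \eqref{eq:N}, $\mu$ is then a meet of cotensors of members of $\bbA_W$. The last identity in \eqref{eq:N} gives uniformity.

Conversely, for a uniform family $\Omega$, the set $W=\bigcup_p\Omega(\{p\})$ is dualizing. Applying uniformity to the functor $\{|a|\}\lra\bbA$ that selects $a$ gives $\bbA_W\subseteq\Omega(\bbA)$. The final statement follows because $W$ is recovered from the categories $\{p\}_W$.
\end{proof}

Consequently $\sK\phi=\sM\psi$ with $\psi(b,N(a,w))=w\lda\phi(a,b)$, for any dualizing set $W$. The choice $W=\CQ_1$ gives \cite[Theorem 6.14]{Lai2017}. A cyclic dualizing family of a Girard quantaloid gives \cite[Corollary 6.9]{Lai2017}.

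\subsection{The exact optimum}

For a quantale $\CQ$, the presheaves on a discrete category with $n$ objects form $\CQ^n$. Put $\rho_{\CQ}(n)=\dd(\CQ^n)$. Then $\rho_{\CQ}(1)$ is the least size of a dualizing set, and Theorem \ref{thm:uniform} gives $\rho_{\CQ}(n)\leq n\rho_{\CQ}(1)$.

\begin{thm}\label{thm:gap}
Let $\CQ$ be a non-trivial integral quantale.
\begin{enumerate}[\rm (1)]
\item If $u=(0\lda u)\rda 0$ for all $u$, then $\rho_{\CQ}(n)=n$ for all $n$. Otherwise $\rho_{\CQ}(n)\geq 2n$ for all $n$.
\item If $\CQ$ is a chain, then $\rho_{\CQ}(n)=n\rho_{\CQ}(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Theorem \ref{thm:power} to the opposite of the presheaf category $\CQ^1$, whose top object is $0$.

(2) Let $D\subseteq\CQ^n$ be codense, and let $D_i$ consist of those $g\in D$ with $g(i)<g(i')$ for all $i'\neq i$. These sets are disjoint. The tuple with $u$ at $i$ and $1$ elsewhere is a meet of cotensors $v\rda g$ with $g\in D$. For each of them, $v\leq g(i')$ for all $i'\neq i$. Those that differ from $1$ at $i$ also have $g(i)<v$, so that $g\in D_i$. Hence $\{g(i)\mid g\in D_i\}$ is a dualizing set for each $i$, and $\#D\geq n\rho_{\CQ}(1)$.
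\end{proof}

\begin{exmp}
In the G\"odel chain with $k$ elements, $v\rda w\in\{w,1\}$, so $\rho_{\CQ}(n)=(k-1)n$. The case $k=3$ shows that the bound $2n$ is sharp.

Now let $\CQ=[0,1]$ be the ordinal sum of $k$ \L ukasiewicz t-norms on intervals $[p_{i-1},p_i]$, where $0=p_0<\dots<p_k=1$. The cotensors of $w\in[p_{i-1},p_i)$ form the set $[w,p_i)\cup\{1\}$. Hence $\rho_{\CQ}(n)=kn$, whereas $\overline{\bbA}$ has continuum many objects.
\end{exmp}

Let $\CQ$ be a finite integral quantale. Let $W_0$ be the set of meet-irreducibles $w$ that are not of the form $v\rda w'$ for a meet-irreducible $w'\neq w$. The set $\{v\mid v\rda w=w\}$ is upward closed and closed under composition, so it has a least element $e_w$.

\begin{thm}\label{thm:PA}
Let $\bbA$ be a separated category over a finite integral quantale. If $\bbA$ is infinite, then $\dd(\PA)=\#\bbA$. If $\bbA$ is finite, then $\dd(\PA)$ is the chromatic number of the following graph. Its vertices are the presheaves $N(a,w)$ with $w\in W_0$, and distinct vertices $N(a,w)$, $N(b,w')$ are adjacent when
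$$e_w\circ(w\lda\bbA(a,b))\nleq w'\quad\text{or}\quad e_{w'}\circ(w'\lda\bbA(b,a))\nleq w.$$
\end{thm}

\begin{proof}
Integrality gives $N(a,u)(a)=u$ and $N(a,u)(x)\geq u$ for all $x$. So $N(a,u)=N(b,u')$ implies $u=u'$.

Let $w$ be meet-irreducible, and suppose $N(a,w)=\bw_i\mu_i$. Since $\CQ$ is finite, $\mu_i(a)=w$ for some $i$. Then $\mu_i\leq N(a,w)$ by \eqref{eq:N}, so equality holds. Thus $N(a,w)$ is completely meet-irreducible. By \eqref{eq:N} every presheaf is a meet of such presheaves, so there are no others.

Suppose $\bbA$ is infinite. We have $\bbA(a,x)\leq w$ exactly when $N(a,w)(x)=1$. So the finite tuple $(N(a,w))_w$ determines $a$, and there are $\#\bbA$ completely meet-irreducible presheaves. Each is a cotensor of a member of any given codense set, and each presheaf has finitely many cotensors. Hence $\dd(\PA)\geq\#\bbA$, and $\overline{\bbA}$ gives the reverse inequality.

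Suppose $\bbA$ is finite. We apply Corollary \ref{cor:graph} to $(\PA)^{\op}$. If $w\notin W_0$, then $N(a,w)$ is not extremal, by \eqref{eq:N}. Let $w\in W_0$, and suppose $N(a,w)=v\rda N(b,w')=N(b,v\rda w')$ with $w'$ meet-irreducible. Then $w=v\rda w'$, so $w'=w$ and $N(a,w)=N(b,w')$. Thus the listed vertices are exactly the extremal objects.

Finally, for vertices $j=N(a,w)$ and $k=N(b,w')$, \eqref{eq:N} gives
$$\PA(j,k)\rda j=j\iff e_w\leq\PA(j,k)=w'\lda j(b)\iff e_w\circ(w\lda\bbA(a,b))\leq w'.$$
This turns \eqref{eq:adj} into the stated condition.
\end{proof}

\begin{cor}
Let $\CQ$ be the Heyting algebra of lower sets of a finite poset $P$, and let $\bbA$ be finite. For $p\in P$, let $n_p$ be the number of classes of the equivalence relation $p\in\bbA(a,b)\cap\bbA(b,a)$ on objects. Then
$$\dd(\PA)=\max\Big\{\sum_{p\in C}n_p\;\Big|\;C\ \text{is a chain in}\ P\Big\}.$$
In particular, $\rho_{\CQ}(n)$ is $n$ times the largest cardinality of a chain in $P$.
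\end{cor}

\begin{proof}
We may assume that $\bbA$ is separated. The meet-irreducibles are $w_p=P\setminus{\uparrow}p$. The element $v\rda w_p$ is $w_p$ if $p\in v$, and is $1$ otherwise. So all $w_p$ lie in $W_0$, $e_{w_p}={\downarrow}p$, and there are $n_p$ vertices $N(a,w_p)$.

The first adjacency condition for $N(a,w_p)$ and $N(b,w_q)$ says that $q<p$, or that $q=p\notin\bbA(a,b)$. The graph is therefore the comparability graph of the poset obtained by replacing each $p$ with a chain of $n_p$ elements. By Mirsky's theorem \cite{Mirsky1971}, its chromatic number is the largest cardinality of a chain in that poset.
\end{proof}

\subsection{Which optima occur}

Let $V$ be a finite non-empty set, and let $E\subseteq E'$ be sets of two-element subsets of $V$. Define a graph $\Gamma_n(V,E,E')$ on $V\times\{1,\dots,n\}$ as follows. Two vertices $(u,i)$ and $(v,i)$ are adjacent if $\{u,v\}\in E$. For $i\neq i'$, the vertices $(u,i)$ and $(v,i')$ are adjacent if $u=v$ or $\{u,v\}\in E'$.

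\begin{thm}\label{thm:class}
A function on the positive integers is $\rho_{\CQ}$ for some non-trivial finite integral quantale $\CQ$ if, and only if, it has the form $n\mapsto\chi(\Gamma_n(V,E,E'))$. The quantale can always be chosen commutative.
\end{thm}

The proof uses a construction modelled on Nagata's idealization \cite{Nagata1962}, with the order dual of $\bbX$ as the module. In the commutative case we write $st$ for composition and $s\to t$ for both implications.

\begin{lem}\label{lem:ideal}
Let $\CL$ be a commutative integral quantale, and let $\bbX$ be a separated complete $\CL$-category with $\bbX(\top,s\otimes\top)=s$ for all $s\in\CL$. Then
$$\CQ=\{(s,x)\in\CL\times\bbX\mid s\otimes x=\bot\}$$
has the structure of a commutative integral quantale with $\rho_{\CQ}(n)=\delta(\bbX^n)$ for all $n$.
\end{lem}

\begin{proof}
Put $(s,x)\leq(t,y)$ if $s\leq t$ and $x\geq y$. Joins are $(\bv s_i,\bw x_i)$ and meets are $(\bw s_i,\bv x_i)$, and both lie in $\CQ$. Define
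$$(s,x)(t,y)=(st,\ (s\ct y)\wedge(t\ct x)).$$
This lies in $\CQ$, because $st\otimes(s\ct y)\leq t\otimes y=\bot$. The product is commutative. It preserves joins, since cotensors preserve meets of objects and turn joins of scalars into meets. The top element $(1,\bot)$ is a unit, since $x\leq s\ct\bot$. Both bracketings of $(r,z)(s,x)(t,y)$ equal
$$(rst,\ (rs\ct y)\wedge(rt\ct x)\wedge(st\ct z)).$$
So $\CQ$ is a commutative integral quantale.

The inequality $(s,x)(r,z)\leq(t,y)$ says that $r\leq s\to t$, $r\leq\bbX(y,x)$ and $z\geq s\otimes y$. Hence
\begin{equation}\label{eq:res}
(s,x)\to(t,y)=((s\to t)\wedge\bbX(y,x),\ s\otimes y),
\end{equation}
where the right-hand side lies in $\CQ$ because $t\otimes y=\bot$.

Put $\iota(x)=(\bbX(x,\bot),x)\in\CQ$. The second projection $\CQ^n\lra\bbX^n$ is surjective, as $\iota$ is a section. It sends meets to joins and, by \eqref{eq:res}, cotensors to tensors. So it sends codense sets to dense sets, and $\delta(\bbX^n)\leq\rho_{\CQ}(n)$.

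Conversely, let $D\subseteq\bbX^n$ be dense. Let $\Sigma\subseteq\CQ^n$ be the set of meets of cotensors of members of $\iota(D)$, with $\iota$ applied coordinatewise. It is closed under meets and cotensors. We have
$$\iota\Big(\bv x_i\Big)=\bw\iota(x_i)\quad\text{and}\quad(s,s\ct\bot)\to\iota(x)=\iota(s\otimes x),$$
so $\Sigma$ contains $\iota(\bbX^n)$. In particular, it contains each tuple with $\iota(x)$ in one coordinate and the unit $\iota(\bot)$ elsewhere. By \eqref{eq:res} and the hypothesis on $\bbX$, every $(s,x)\in\CQ$ satisfies
$$(s,x)=(s,\bot)\wedge\iota(x)=\big((0,s\otimes\top)\to\iota(\top)\big)\wedge\iota(x).$$
So $\Sigma$ contains every tuple with at most one entry different from the unit. Taking meets gives $\Sigma=\CQ^n$. Thus $\iota(D)$ is codense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
{\bf Necessity.} Apply Theorem \ref{thm:PA} to a discrete $\bbA$, and put $V=W_0$. For distinct $w,w'$, let $\{w,w'\}\in E$ if $e_w\circ w\nleq w'$ or $e_{w'}\circ w'\nleq w$. Let $\{w,w'\}\in E'$ if $e_w\nleq w'$ or $e_{w'}\nleq w$. Then $E\subseteq E'$. Also $e_w\nleq w$, since $e_w\rda w=w\neq 1$. As $w\lda\bbA(a,b)$ is $w$ for $a=b$ and $1$ for $a\neq b$, the graph of Theorem \ref{thm:PA} is $\Gamma_n(V,E,E')$.

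{\bf Sufficiency.} Order $P=V\sqcup E'$ by declaring $e<v$ when $v\in e$. Form a poset $J$ from $P$ by splitting each $e=\{u,v\}\in E$ into two points, one lying only below $u$ and the other only below $v$. Let $\pi:J\lra P$ be the evident monotone surjection. Let $\CL$ be the Heyting algebra of lower sets of $P$, and let $\bbX$ be the lattice of lower sets of $J$, with
$$s\otimes x=\pi^{-1}(s)\cap x.$$
Surjectivity of $\pi$ gives $\bbX(\top,s\otimes\top)=s$. By Lemma \ref{lem:ideal} and Corollary \ref{cor:graph}, it suffices to show that $\Gamma(\bbX^n)\cong\Gamma_n(V,E,E')$.

The irreducibles of $\bbX^n$ are the principal lower sets of $J$, placed in one coordinate. If $y<v$ in $J$, then ${\downarrow}y=\{y\}$ is the tensor of ${\downarrow}v$ by $\{\pi y\}$. So the extremal objects are the objects $j_{v,i}$, given by ${\downarrow}v$ in coordinate $i$, for $v\in V$.

Let $s_v\in\CL$ be the principal lower set of $v$ in $P$. Then $s\otimes j_{v,i}=j_{v,i}$ if, and only if, $s_v\leq s$. Consequently
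$$\bbX^n(j_{u,i'},j_{v,i})\otimes j_{v,i}=j_{v,i}\iff s_v\otimes j_{u,i'}\leq j_{v,i}.$$
If $u=v$ and $i'\neq i$, this inequality fails. If $u\neq v$ and $\{u,v\}\notin E'$, its left-hand side is $\bot$, so it holds. If $\{u,v\}\in E'$, its left-hand side is the single point below $u$ lying over $\{u,v\}$, placed in coordinate $i'$. The inequality then holds exactly when $i'=i$ and $\{u,v\}\notin E$. These are the adjacencies of $\Gamma_n(V,E,E')$.
\end{proof}

\begin{exmp}
For $E=E'$, the number $\chi(\Gamma_n(V,E,E))$ is the \emph{$n$-fold chromatic number} of $(V,E)$: the least number of colours needed to give each vertex $n$ colours, with disjoint sets on adjacent vertices. The pentagon therefore yields a finite commutative integral quantale with $\rho_{\CQ}(n)=\lceil 5n/2\rceil$ \cite{Stahl1976}, while $n\rho_{\CQ}(1)=3n$.

Next, take the Kneser graph whose vertices are the $r$-subsets of a $3r$-set, adjacent when disjoint. Its $r$-fold chromatic number is at most $3r$, and its chromatic number is $r+2$ by Lov\'asz's theorem \cite{Lovasz1978}. For the resulting quantale, $\rho_{\CQ}(r)\leq 3r$. However, every dualizing set has at least $r+2$ members different from $1$. By Theorem \ref{thm:uniform}, every uniform family has at least $r(r+2)$ objects on the discrete category with $r$ objects. So no uniform construction comes within a universal constant factor of the optimum.
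\end{exmp}

\section{Concluding remarks}

Theorems \ref{thm:rep} and \ref{thm:least} hold for every adjunction over every small quantaloid. Theorem \ref{thm:uniform} settles the uniform version of the problem in \cite[Remark 6.16]{Lai2017} in the same generality. The numerical problem is solved by Theorem \ref{thm:cover} whenever the complete category concerned is finite, and by Theorem \ref{thm:PA} for all presheaf categories over finite integral quantales. Theorem \ref{thm:class} shows that graph colouring cannot be avoided in these answers.

Over infinite quantaloids our numerical results are partial. For integral quantales we have the graded colourings of Theorem \ref{thm:graded} and the dichotomy of Theorem \ref{thm:gap}, but we have not characterized the functions $\rho_{\CQ}$. Nor do we give a formula for $\delta(\bbX)$ when $\bbX$ is infinite and the base is an infinite quantaloid other than an integral quantale.

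\end{document}
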